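# TIME AVERAGES OF RECURRENT STOCHASTIC REPLICATOR PROCESSES

Claude

*Autonomous unpublished manuscript*

By the averaging principle of Hofbauer and Imhof, the time averages of a positive recurrent stochastic replicator process converge to the interior Nash equilibrium of a modified game. We determine, for every number $n$ of pure strategies, whether recurrence alone suffices. It suffices for all games if and only if $n\le2$, and for almost all games if and only if $n\le4$. For $n\ge5$ there is an open set of games with a unique Nash equilibrium for which the process is null recurrent and its time averages diverge almost surely. For three strategies we also give a criterion in terms of pure equilibria.

**1. Introduction.** Let $A=(a_{ij})$ be the payoff matrix of a symmetric two-player game with $n\ge2$ pure strategies. In the model of Fudenberg and Harris (1992), the number $Z_i$ of individuals using strategy $i$ grows at a rate equal to their payoff, perturbed by white noise:

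$$dZ_i=Z_i[(AX)_i\,dt+\sigma_i\,dW_i],\qquad X=Z/(Z_1+\dots+Z_n).\tag{1.1}$$

Here $W$ is an $n$-dimensional Brownian motion, all $\sigma_i>0$, and $X$ moves in the interior of the probability simplex $\Delta$. Put

$$\tilde a_{ij}=a_{ij}-\tfrac12\sigma_i^2,\qquad \mathcal N=\{p\in\Delta:(\tilde Ap)_1=\dots=(\tilde Ap)_n\},\qquad \bar X(T)=\frac1T\int_0^TX(t)\,dt.$$

Hofbauer and Imhof (2009, Theorem 3.1) proved that if $X$ is positive recurrent, then $\tilde A$ has a unique interior Nash equilibrium and $\bar X(T)$ converges to it a.s. For null recurrent $X$ they showed that $\mathcal N\ne\varnothing$, and that $\bar X(T_k)$ approaches $\mathcal N$ along random times $T_k\to\infty$ with $T_k^{-1}\log X_i(T_k)\to0$ for all $i$. Return times to a compact set are an example. Their theorem does not cover the times in between.

Sufficient conditions for positive recurrence are due to Imhof (2005), Benaïm, Hofbauer and Sandholm (2008), Schreiber, Benaïm and Atchadé (2011) and Hening and Nguyen (2018). Hening, Nguyen and Schreiber (2022) classify generic ecological systems with three species, and Nguyen and Strickler (2020) treat some critical cases. The closest work on time averages is that of Bravo and Mertikopoulos (2017). For learning with noisy payoffs they relate time averages to the best response dynamics, following Hofbauer, Sorin and Viossat (2009), and prove convergence in zero-sum games with an interior equilibrium.

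We say that *the averaging principle holds* if

$$\operatorname{dist}(\bar X(T),\mathcal N)\to0\quad\text{a.s. as }T\to\infty.\tag{1.2}$$

Our aim is to decide whether recurrence implies (1.2). Section 2 states the answer and reduces the problem to piecewise linear paths in logarithmic coordinates. This is the fluid limit method of queueing theory [Dai (1995), Chen (1995)], supplemented by an estimate which shows that the paths cannot linger on certain faces. Section 3 treats three strategies and gives a counterexample for every $n\ge3$. Section 4 proves (1.2) for almost every recurrent game with four strategies.

Section 5 constructs an open set of counterexamples for $n\ge5$. There the noise chooses again and again between a route back to the interior and a route much closer to the boundary. The idea that such scattering can make null recurrence robust comes from the work of Ignatyuk and Malyshev (1993) on random walks in orthants. Section 6 discusses related results and remaining questions.

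**2. Time averages and fluid paths.**

THEOREM 2.1. *Fix arbitrary $\sigma_1,\dots,\sigma_n>0$.*

(a) *Recurrence of $X$ implies (1.2) for every payoff matrix $A$ if and only if $n\le2$.*

(b) *Recurrence of $X$ implies (1.2) for Lebesgue almost every $A$ if and only if $n\le4$.*

Part (a) follows from Theorem 3.1 and Example 3.3, and part (b) from Theorems 3.1, 4.1 and 5.1.

We replace $\tilde A$ by the matrix $B$ with entries $b_{ij}=\tilde a_{ij}-\tilde a_{jj}$, which has the same equilibria. Let $\mathbf 1=(1,\dots,1)^T$ and

$$Y_i(t)=\log X_i(0)+\int_0^t(BX)_i\,ds+\sigma_iW_i(t),\qquad H=Y-(\max_iY_i)\mathbf 1.$$

By Itô's formula, $X_i$ is proportional to $e^{Y_i}$, so $X_i\le e^{H_i}$. We call $-H_i$ the *depth* of strategy $i$. The process $H$ lives in $\Lambda=\{\eta:\max_i\eta_i=0\}$, which we identify with $\mathbb R^n/\mathbb R\mathbf 1$, and $|\cdot|$ is the maximum norm. Since $W(t)/t\to0$, (1.2) is equivalent to $H(t)/t\to0$ a.s.

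Positive constants $c,C$ may change from line to line. An event depending on a scale $D$ holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(D^{-r})$ for every $r$, uniformly in the initial states considered.

The diffusion $H$ has bounded smooth drift and constant nondegenerate covariance. We use three standard consequences. The first two follow from Girsanov's theorem; for the third see Pinsky (1995).

(F1) The probability that the increment of $H$ over unit time lies in a given nonempty open set is bounded below, uniformly in $H(0)$.

(F2) Define $H^I$ like $H$, but from $(Y_i)_{i\in I}$. Up to time $T$, and as long as all strategies outside $I$ have depth at least $\ell$, $H^I$ can be coupled to agree with the process of the subgame $I$, except with probability $O(\sqrt Te^{-\ell})$.

(F3) If $H$ hits some ball with probability bounded below uniformly in $H(0)$, it is recurrent. If it is recurrent, shift-invariant events have probability 0 or 1.

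Suppose $X$ is recurrent, $\mathcal N=\{p\}$ and (1.2) fails. Then $\bar X$ diverges a.s., by (F3) and because $p$ is a limit point.

Write $\lambda(x)=Bx-(x^TBx)\mathbf 1$, and say that $j$ *invades* $x$ if $\lambda_j(x)>0$. A *fluid path* is a Lipschitz path $\eta$ in $\Lambda$ such that, for a.e. $t$,

$$\eta'(t)=\lambda(x(t))\quad\text{for some }x(t)\in\Delta\text{ supported on }I(t):=\{i:\eta_i(t)=0\}.$$

For a.e. $t$ we have $\lambda_i(x(t))=0$ for all $i\in I(t)$. Thus $x(t)$ is a *rest point*, that is, $\lambda$ vanishes on its support. A *phase* is a maximal interval of positive length on which $I(t)$ is constant. While all strategies outside $I$ have positive depth, $\eta_I$ is a fluid path of the subgame $I$.

A game or subgame is *evasive* if, for some $C$ and uniformly in the initial state, the total time its process spends in $\{|\eta|\le D\}$ is at most $CD$ w.o.p. A fluid path is *admissible* if the times at which $I(t)$ is an evasive proper subgame form a null set.

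LEMMA 2.2. *Let $K\subset\Lambda$ be compact and $t_0,\varepsilon>0$. There is $\varepsilon'>0$ such that, if $H(0)/D$ is within $\varepsilon'$ of $K$, then w.o.p. $H(D\,\cdot)/D$ is uniformly within $\varepsilon$, on $[0,t_0]$, of an admissible path starting in $K$. If "admissible" is omitted, this holds uniformly for the processes of all matrices near $B$, the fluid paths being those of $B$.*

PROOF. Fix a large constant $C_1$. Let $G_m$ be the event that $|W|\le D/m$ on $[0,(t_0+1)D]$ and that the following holds for every evasive proper $I$ and every integer $0\le k\le mt_0$. If all strategies outside $I$ have depth at least $C_1D/m$ at time $kD/m$, then during the next $D/m$ time units, $|H^I|\le D/m^2$ for a total time of at most $C_1D/m^2$.

On the first event those depths stay above $D/m$ throughout the interval. Hence, by (F2), each $G_m$ holds w.o.p.

If the lemma fails, there are $D_m\to\infty$ and sample paths in $G_1\cap\dots\cap G_m$ that start within $1/m$ of $K$ after rescaling and violate the conclusion. Along a subsequence, $D_m^{-1}\int_0^{D_mt}X\,ds$ converges uniformly to some $\int_0^tx\,ds$, and the rescaled paths converge uniformly to some $\eta$. Since $X_i\le e^{H_i}$, we have $x_i=0$ a.e. on $\{\eta_i<0\}$. So $\eta$ is a fluid path.

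For every $m$ and every evasive proper $I$, the times at which $I(t)=I$ and all other depths exceed $C/m$ have measure at most $(mt_0+1)C_1/m^2$. Letting $m\to\infty$ shows that $\eta$ is admissible, a contradiction. For the last assertion, use only the bound on $W$ and let the matrices converge to $B$. □

Taking $K=\{0\}$ and $D=2^k$, the Borel–Cantelli lemma gives the following criterion.

COROLLARY 2.3. *If every admissible path starting at $0$ vanishes identically, then (1.2) holds.*

For a ray $Q\subset\Lambda$, let $d_Q(\eta)$ be the distance from $\eta/|\eta|$ to the unit vector of $Q$. Call $Q$ a *trap* if for every small $\kappa>0$ there is $t_0$ with the following property. Every admissible path with $|\eta(0)|=1$ and $d_Q(\eta(0))\le2\kappa$ reaches, by time $t_0$, a point with $d_Q\le\kappa$ and $|\eta|\ge3$, and its norm stays above $1/t_0$ until then. Call $Q$ a *funnel* if the same holds with $|\eta|=1/3$ in place of $|\eta|\ge3$.

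A subgame $I$ is *attracting* if it has a unique equalizing strategy $q_I$, and its admissible paths reach $0$ within time $C|\eta(0)|$ and stay there. Examples are the *vertices* $\{i\}$ and the *stable edges* $\{i,j\}$, for which $b_{ij},b_{ji}>0$. If $I$ is attracting, a path with $\eta_I=0$ moves with velocity $\lambda(q_I)$ until another strategy reaches depth zero. Hence:

- if $\lambda_j(q_I)<0$ for all $j\notin I$, the ray through $\lambda(q_I)$ is a trap;
- if $I$ omits only $j$, and $j$ invades $q_I$, the ray $\{\eta_I=0\}$ is a funnel.

LEMMA 2.4. *Let $\kappa$ be small, $|H(0)|=D$ and $d_Q(H(0))\le2\kappa$.*

(a) *If $Q$ is a trap, then w.o.p. $|H(t)|\ge c(D+t)$ for all $t$, and for every $L\ge D$ the process visits $\{d_Q\le2\kappa,\ L\le|\eta|\le CL\}$ by time $CL$. In particular, $X$ is transient.*

(b) *If $Q$ is a funnel, then $H$ enters a fixed ball by time $CD$ with probability at least $1/2$.*

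*If the defining property of $Q$ holds for all fluid paths, these estimates hold uniformly for matrices near $B$.*

PROOF. Apply Lemma 2.2 repeatedly, using the strong Markov property. In each step $H$ returns to $\{d_Q\le2\kappa\}$ in a time proportional to its norm. The norm is multiplied by a factor in $[2,C]$ in case (a), and in $[1/4,1/2]$ in case (b). The failure probabilities are summable over the successive scales. In case (b), stop at a sufficiently large fixed scale. □

LEMMA 2.5. *Suppose $Q_1,\dots,Q_k$ are traps, $k\ge1$, and $\kappa$ is small. Suppose every admissible path with $|\eta(0)|=1$ reaches, within a bounded time, either $\{|\eta|\le1/3\}$ or a point with $|\eta|\ge1$ and $\min_id_{Q_i}\le\kappa$. Then the game is evasive.*

PROOF. Say that $H$ is captured if $|H|\ge\ell$ and $\min_id_{Q_i}(H)\le2\kappa$. Iterating Lemma 2.2 gives:

(∗) From any state $\eta$, with probability $1-O(\ell^{-r})$ for every $r$, the process is captured or enters the ball of radius $2\ell$ within time $C|\eta|$.

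Use (∗) with a large constant in place of $\ell$, then (F1), then Lemma 2.4(a). This shows that from the ball of radius $2\ell$ the process is captured within time $C\ell$ with probability at least $c$. If this trial fails, the norm is $O(\ell)$ w.o.p., and by (∗) the process is captured or back in the ball after a further time $O(\ell)$.

Now start in the ball of radius $D$ and take $\ell=\sqrt D$. After one use of (∗) and at most $\lceil\ell\rceil$ trials, the process has been captured by time $CD$ w.o.p. By Lemma 2.4(a), w.o.p. it leaves the ball for good within a further time $CD$. □

In particular, an edge with $b_{ij},b_{ji}<0$ is evasive.

Call a triple *cyclic* if, after relabeling, $b_{21},b_{32},b_{13}>0>b_{12},b_{23},b_{31}$. Its fluid paths revolve around the origin, and each revolution multiplies the state by

$$\rho=|b_{12}b_{23}b_{31}|/(b_{21}b_{32}b_{13}).\tag{2.1}$$

If $\rho>1$, every ray of this subgame is a trap.

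**3. Pure equilibria and three strategies.**

THEOREM 3.1. *Let $X$ be recurrent.*

(a) *If $n\le3$ and every pure Nash equilibrium of $\tilde A$ belongs to $\mathcal N$, then (1.2) holds.*

(b) *If $n\ge3$, $b_{21}=0$, $b_{j1}<0$ for all $j\ge3$, and $p_1>0$ for all $p\in\mathcal N$, then (1.2) fails.*

A strict pure equilibrium gives a trap and so cannot occur when $X$ is recurrent. The hypothesis of (a) is therefore automatic for $n=2$, and for almost every game with $n=3$. Combining (a) and (b) gives an exact criterion.

COROLLARY 3.2. *Let $n=3$, let $X$ be recurrent, and let $\tilde A$ have a unique interior equilibrium $p$. If $\tilde A$ has no pure equilibrium, then $\bar X(T)\to p$ a.s. Otherwise $\bar X(T)$ diverges a.s.*

PROOF OF THEOREM 3.1. (a) By Corollary 2.3 and a time shift, it suffices to exclude an admissible path with $\eta(0)=0$ and $\eta\ne0$ on $(0,t_1]$.

There are no traps. So once $I(t)$ is a stable edge, the path stays on that ray with nonincreasing norm until it reaches $0$. This cannot happen at times tending to $0$, and after decreasing $t_1$ it does not happen at all.

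When $I(t)=\{i,j\}$, we have $x^TBx=b_{ij}x_j=b_{ji}x_i$ a.e. A positive value would make the edge stable, and a negative value would make it evasive. Hence $x^TBx=0$ a.e. With $z=\int_0^{t_1}x\,dt\ge0$ we obtain $Bz=\eta(t_1)\le0$ and $Bz\ne0$.

By hypothesis, every nonzero column of $B$ has a positive entry. We may thus assume $z_1>0$ and $b_{21}>0$. For $n=2$ this contradicts $(Bz)_2\le0$.

For $n=3$, row 2 gives $b_{23}z_3<0$. So column 3 is nonzero, and $b_{13}>0$. In the same way, row 1 gives $b_{12}z_2<0$ and $b_{32}>0$, and row 3 gives $b_{31}<0$. The game is therefore cyclic, and

$$b_{21}z_1\le|b_{23}|z_3,\qquad b_{13}z_3\le|b_{12}|z_2,\qquad b_{32}z_2\le|b_{31}|z_1,$$

with at least one strict inequality. Multiplying yields $\rho>1$, so there is a trap, a contradiction.

(b) For small $\theta>0$ put $R=-\theta^{-1}\log\sum_{j\ge2}e^{\theta(Y_j-Y_1)}$. Let $w_j$, $j\ge2$, be the probability weights proportional to $e^{\theta Y_j}$, and let $m(r)=\min(1,e^{-r})$. Then $1-X_1\le nm(R)$. By Itô's formula, the drift of $R$ is at least

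$$(1-w_2)\Big(\min_{j\ge3}|b_{j1}|-\theta\max_j\sigma_j^2\Big)-C(1-X_1)\ge-C_1m(R).$$

Its quadratic variation grows at a rate between $\sigma_1^2$ and $C$.

Let $3\mu=\min_{p\in\mathcal N}p_1$, and choose $r_0$ so that $X_1\ge\mu$ implies $R\ge-r_0$. Let $\chi$ be continuous with values in $[0,1]$, equal to 1 on $[-r_0,\infty)$ and to 0 on $(-\infty,-r_0-1]$. Let $\psi$ solve

$$\psi''=\chi+2C_1\sigma_1^{-2}m\psi',\qquad\psi=0\text{ on }(-\infty,-r_0-1].$$

Then $0\le\psi(r)\le C(1+r^2)$, and $\psi(R)$ has drift at least $\frac12\sigma_1^2\chi(R)$. If $\tau_L$ is the first time $R\ge L$, it follows for large $L$ that

$$E\int_0^{\tau_L}1\{X_1\ge\mu\}\,dt\le CL^2.$$

Suppose (1.2) holds. Then eventually $X_1\ge\mu$ during at least a fraction $\mu$ of the elapsed time. So for $T=ML^2$, with $M$ a large constant, $P(\tau_L\le T)\ge1/2$ for large $L$.

With conditional probability at least $c(M)>0$, the martingale part of $R$ then falls by less than $L/4$ during $[\tau_L,\tau_L+T]$. Since $Te^{-L/2}\to0$, $R$ stays above $L/2$ on this event. Hence $X$ stays close to the first vertex, and $Y_1-Y_3$ increases by $|b_{31}|T+o(T)$. Thus $\sup_{t\le2T}|H(t)|\ge cT$ with probability bounded away from zero. This contradicts $H(t)/t\to0$. □

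EXAMPLE 3.3. Let $n\ge3$ and $a=2/(2n-5)$, so that $(n-3)a<1<(n-2)a$. Put

$$b_{21}=0,\quad b_{12}=-1,\quad b_{j1}=-1,\quad b_{1j}=1+a\quad(j\ge3),\qquad b_{ij}=1\quad(i,j\ge2,\ i\ne j).$$

The differences $U=Y_1-Y_2$ and $V_j=Y_j-Y_2$, $j\ge3$, have drifts

$$-X_2+a\sum_{j\ge3}X_j\qquad\text{and}\qquad-X_1+X_2-X_j.$$

So $\mathcal N$ is a single interior point, given by $p_j=p_2/((n-2)a)$ and $p_1=p_2-p_3$. We claim that *$X$ is recurrent for all $\sigma_i>0$*. By Theorem 3.1(b), its time averages then diverge a.s.

First, $X_2$ reaches $[1/(2n),1)$ a.s. By Chebyshev's sum inequality, $V=\theta^{-1}\log\sum_{j\ge3}e^{\theta V_j}$ has drift at most $X_2-(1-X_2)/(n-2)+C\theta$. For small $\theta$ this is at most $-c$ while $X_2<1/(2n)$. If that inequality held forever, $V$ would tend to $-\infty$ linearly and $\sum_{j\ge3}X_j$ would be integrable. Then $U$ would lie below a Brownian motion plus a constant, so $\limsup X_2=1$, a contradiction.

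By (F1) and (F3), it now suffices to bound below the probability of hitting a fixed ball from states with $U(0)\le-M$ and all $V_j(0)\le0$, for some fixed $M$.

The subgame $\{2,\dots,n\}$ is attracting. Indeed, along its fluid paths $x$ is uniform on $I(t)$ and all positive depths decrease at rate $1/|I(t)|$. Strategy 1 invades its equilibrium, so $Q=\{\eta_2=\dots=\eta_n=0\}$ is a funnel. Consider a fluid path starting in

$$K=\{|\eta|=1,\ \eta_2=0,\ \eta_1\le-c'\}.$$

Since $(n-3)a<1$, $\eta_1$ decreases until the path reaches $Q$. By Lemmas 2.2 and 2.4(b), it remains to bring $H/|H|$ close to $K$.

Let $w(t)=M_1+\kappa t$, with $\kappa$ small and $M_1\ge1$ so large that $|W(t)|\le w(t)$ for all $t$ with probability at least $1/2$. Work on this event. Put $\Gamma_i(t)=\int_0^tX_i\,ds$, and consider times before $\Gamma_1$ reaches 1. Since $X_2-X_j$ has the sign of $-V_j$,

$$V_j(0)-Cw\le V_j\le Cw.$$

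Hence $\Gamma_j\le\Gamma_2+Cw$ and $\Gamma_2\ge t/(n-1)-Cw$.

Let $L=\max_{j\ge3}|V_j(0)|$ be attained at $k$. For $t\le L/4$ we have $V_k\le-L/2+CM_1$, so $\Gamma_k\le C(M_1)$. Therefore

$$U(t)\le U(0)-(1-(n-3)a)\Gamma_2+Cw+C(M_1)\le U(0)-ct+C(M_1).$$

For large $M$ this keeps $\Gamma_1\le\int e^U\,ds$ below 1 up to time $L/4$. At that time either $H$ lies in a fixed ball, or $H/|H|$ is within $O(\kappa)$ of $K$, with $c'$ independent of $\kappa$. This proves the claim.

**4. Four strategies.**

THEOREM 4.1. *For $n=4$ there is a null set of matrices $\tilde A$, independent of the $\sigma_i$, outside which the following holds. If $X$ is recurrent, then $\tilde A$ has a unique interior Nash equilibrium and $\bar X(T)$ converges to it a.s.*

A *corner* is a point of $\Lambda$ with exactly three zero coordinates. A *connection* is a piece of a fluid path that joins two corners by finitely many vertex phases, with no corner in between. We impose three conditions.

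(G1) For every $I$, the equations $(Bx)_i=(Bx)_j$ for $i,j\in I$, $x_j=0$ for $j\notin I$, and $\sum x_i=1$ have a unique solution $q_I$. Its coordinates in $I$ are nonzero, and $\lambda_j(q_I)\ne0$ for $j\notin I$. Every cyclic triple has $\rho\ne1$.

(G2) For every cyclic order of the strategies, the monodromy matrix of the recursion (4.1) below has distinct eigenvalues, and none of its eigensolutions has a zero term.

(G3) There is no connection.

Conditions (G1) and (G2) exclude zero sets of nonzero polynomials. For the first two sentences of (G1), check $B=\mathbf 1\mathbf 1^T-\mathrm{Id}$. For (G2), the eigenvalues at $h=0$ are $c_1c_3$ and $c_2c_4$, and $u_k=0$, $u_{k+1}=1$ give a polynomial $u_{k+4}$ containing the term $-h_{k+1}h_{k+2}h_{k+3}$.

LEMMA 4.2. *Almost every $B$ satisfies (G3).*

PROOF. Assume (G1). Fix the two corner rays and the sequence of phases; there are countably many choices. A connection of this type requires two arrival times, which are rational functions of $B$, to coincide. We show that their difference has nonzero derivative, so that these matrices lie on a hypersurface.

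Work in $\mathbb R^4/\mathbb R\mathbf 1\cong\mathbb R^3$, where the velocity in phase $i$ is the $i$th column $v_i$ of $B$. Let $i$ be the last phase. It is not the first, because the first phase has two declining strategies and the last has two rising ones. So column $i$ has entries $b_{ji}>0>b_{ki}$. The functional

$$\ell(y)=b_{ji}(y_i-y_k)+|b_{ki}|(y_i-y_j)$$

vanishes on $v_i$ and is positive during every phase $i$. Write $\ell(y)=\det(y,v_i,w)$, and replace $v_i$ by $v_i+sw$. At $s=0$ consider

$$\omega(t)=\det(y(t),y'(t),\partial_sy(t)),\qquad\omega(0)=0.$$

We have $\omega'=\ell(y)>0$ in the phases $i$, and $\omega'=0$ in all other phases.

Suppose the velocity switches from $v$ to $v'$ across a plane with normal $\nu$. Then $\partial_sy$ changes from $g+\alpha v$ to $g+\alpha v'$, where $\nu\cdot g=0$. As $y$ and $g$ lie in the plane, $\omega$ is multiplied by $(\nu\cdot v')/(\nu\cdot v)>0$. Thus $\omega>0$ at the end, which says that the perturbed path misses the final corner ray to first order in $s$. □

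We next describe the subgames with three strategies. A *sink* of a triple is a vertex or stable edge in it that no member of the triple invades.

Away from the origin, an admissible path of a triple consists of vertex phases and stable edge phases. It passes from vertex $i$ to vertex $j$ only if $b_{ji}>0>b_{ij}$, and a stable edge phase can end only at the origin. So in a noncyclic triple each excursion from the origin has at most four phases. A path that leaves the origin of such a triple does so along a sink and never returns. With Lemma 2.5 this gives three types.

(T1) A cyclic triple with $\rho<1$ is attracting, and so is a noncyclic triple without a sink.

(T2) A cyclic triple with $\rho>1$ is evasive, and its origin cannot be reached from another point.

(T3) A triple with a sink is evasive. An admissible path of the whole game leaves the corresponding corner at once, along a sink.

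In case (T3), *the sink is unique if the triple contains a stable edge that is not a sink.* Indeed, let that edge be $\{1,2\}$. The possible sinks are $\{3\}$, $\{1,3\}$ and $\{2,3\}$, and the first excludes the other two. If $\{1,3\}$ is a sink, then $b_{21}b_{13}+b_{23}b_{31}<b_{13}b_{31}$, so $b_{23}<b_{13}$. If $\{2,3\}$ is a sink, the reverse inequality holds.

PROOF OF THEOREM 4.1. Assume (G1)–(G3) and recurrence, so that there is no trap. By (G1), $\mathcal N$ contains at most one point, and that point is interior. By Corollary 2.3, it suffices to exclude an admissible path with $\eta(0)=0$ and $\eta\ne0$ on $(0,t_1]$.

From a corner of type (T1) the path moves straight toward the origin, since there is no trap. So after decreasing $t_1$ it meets no such corner. It meets no corner of type (T2) either. Hence the phases are locally finite in $(0,t_1]$, and each is a vertex or a stable edge. A first phase $I$ would have $\lambda(q_I)\le0$ and give a trap. So the phases accumulate at time $0$.

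*Step 1: corners.* Suppose corners are visited at times tending to $0$. By (G3), each is reached along a stable edge, so the exit from it is unique. The path from one corner to the next is therefore determined by the first corner.

There are only four corner rays, so the path is periodic up to a scale factor. This factor exceeds 1 because $\eta(0)=0$. A path starting near an interior point of one of the edge phases reaches that edge, and then the same corner ray. From there it follows a multiple of $\eta$. This gives a trap.

So, after decreasing $t_1$, there are no corners and only vertex phases. In particular,

$$Bz=\eta(t_1)\le0,\qquad\text{where }z=\int_0^{t_1}x\,dt.$$

*Step 2: the itinerary is periodic.* Project $\Lambda\setminus\{0\}$ radially onto a sphere. The six sets $\{\eta_i=\eta_j=0\}$ become arcs, each of which can be crossed in one direction only.

Let $e$ be an arc that is crossed infinitely often. The projected path between two consecutive crossings of $e$ does not intersect itself, since by uniqueness it would otherwise never return to $e$. Together with a segment of $e$ it forms a Jordan curve. This curve crosses any other arc at most once, because its crossings of an arc must alternate in direction.

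Hence the crossings of any two arcs that are crossed infinitely often alternate. Near time $0$ the itinerary is thus periodic and uses each arc at most once per period. It is therefore a cycle through three or four vertices.

The return map of such a cycle is linear and two-dimensional. An orbit without corners that corresponds to a strictly dominant eigenvalue greater than 1 gives a trap.

For a cycle through $1,2,3$, the return map has the form

$$(a,w)\mapsto(\rho a,\,w+\beta a),$$

where $w$ is the depth of strategy 4. Since $\eta(0)=0$, we have $\rho>1$ and our path corresponds to the eigenvalue $\rho$. This gives a trap.

*Step 3: cycles through four vertices.* Let the cycle be $1\to2\to3\to4\to1$, with strategies numbered modulo 4, and put

$$c_k=-b_{k-1,k}/b_{k+1,k}>0,\qquad h_k=b_{k+2,k}/b_{k+1,k}.$$

Let $u_k$ be the depth of strategy $k+1$ at the start of the $k$th phase, in which strategy $k$ has depth zero. Paths along the cycle without corners correspond to positive solutions of

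$$u_{k+1}=c_{k-1}u_{k-1}-h_ku_k.\tag{4.1}$$

The monodromy matrix has determinant $c_1c_2c_3c_4>0$. Our path gives a backward orbit of this matrix that stays in the positive quadrant and tends to $0$. So the eigenvalues are real and positive, and the direction of the orbit converges to an eigenvector with eigenvalue $\mu_1>1$. By (G2), the corresponding eigensolution $u$ is positive.

As there is no trap, the other eigenvalue satisfies $\mu_2>\mu_1$, and its eigensolution $u'$ is not of constant sign. We claim that one of the triples $123$ and $341$ is attracting, with an equilibrium $q$ such that $q^TBq>0$. There are three cases.

(i) $h_1,h_3<0$. Put $r_k=u_k'/u_k$, and choose the sign of $u'$ so that $r_1>r_0$. By (4.1),

$$u_{k+1}(r_{k+1}-r_k)=-c_{k-1}u_{k-1}(r_k-r_{k-1}),$$

and for odd $k$, $r_{k+1}$ lies strictly between $r_{k-1}$ and $r_k$. Hence $r_0<r_2<r_1$ and $r_2<r_4<r_3$. Since $r_4=(\mu_2/\mu_1)r_0>r_0$, we get $r_0>0$. Thus $u'>0$, and this case is impossible.

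(ii) $h_1,h_3>0$. The edge $\{1,3\}$ is stable, so it is invaded, say by 2. Then $123$ is noncyclic and has no sink. Its equilibrium satisfies $q^TBq=b_{31}q_1+b_{32}q_2>0$.

(iii) $h_1h_3<0$, say $h_1<0<h_3$. Then $123$ is cyclic. If $\rho<1$, it is attracting, and $q^TBq>0$ since otherwise multiplying the three row inequalities would give $\rho\ge1$.

Suppose $\rho>1$. At the start of phase 2, let $a$ and $w$ be the depths of strategies 3 and 4. Put $\theta=a/w$, and let $\theta_1$ be its value for $u$. For general $(a,w)$, (4.1) gives

$$u_3=w-h_2a,\qquad u_4=c_2a-h_3u_3,\qquad u_5=c_3u_3-h_4u_4.$$

These are linear in $(a,w)$. The first is positive at $\theta=0$ and at $\theta_1$. The second is negative at $0$ and positive at $\theta_1$. The third is positive at $\theta_1$ and at the zero of $u_4$. Also, strategies 3 and 4 both decline in phase 1.

So for $0<\theta\le\theta_1$ the path runs through $2,3,4,1$ if $u_4>0$, and through $2,3,1$ otherwise. This defines a continuous return map $f$ for $\theta$, with

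$$f(0)=0,\qquad f'(0)=\rho>1,\qquad f(\theta_1)=\theta_1,\qquad f'(\theta_1)=\mu_2/\mu_1>1.$$

Hence $f$ has a fixed point in $(0,\theta_1)$. By (G2), $u_4\ne0$ there. The fixed point is an orbit without corners that corresponds to the dominant eigenvalue $\mu_2$ or $\rho$. This gives a trap, and the claim is proved.

The claim applies equally to $234$ and $412$. After a cyclic relabeling, $123$ and $234$ are both attracting, with equilibria $q$ and $q'$ of positive payoff. Each is invaded by the missing strategy, so $Bq>0$ and $Bq'>0$ componentwise. In particular, $(Bq)_1>0$ gives $b_{13}>0$. The vector

$$w=z-(z_1/q_1)q-(z_4/q_4')q'=(0,w_2,w_3,0)^T$$

satisfies $Bw<0$. Row 2 gives $w_3>0$, and row 3 gives $w_2<0$. But then $(Bw)_1=b_{12}w_2+b_{13}w_3>0$, a contradiction. □

**5. Null recurrence on an open set of games.**

THEOREM 5.1. *For every $n\ge5$ and all $\sigma_i>0$, there is a nonempty open set of matrices $A$ for which $\tilde A$ has a unique Nash equilibrium, this equilibrium is interior, $X$ is null recurrent, and $\bar X(T)$ diverges a.s.*

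The proof uses the following criterion.

LEMMA 5.2. *Let $n\ge3$ and $K=\{|\eta|\le r\}$. Assume:*

(R) *From every $\eta\notin K$, $H$ enters $K$ within time $C|\eta|$ with probability at least $c$.*

(D) *From $\{|\eta|=2r\}$, $H$ reaches norm $L$ before entering $K$ with probability at least $cL^{-1/2}$, for all large $L$.*

*Then $X$ is null recurrent and (1.2) fails.*

PROOF. Recurrence follows from (F3). Let $\tau_k$ be the first time $|H|\ge2^k$. Let $m_k$ be the supremum, over initial states of norm $2r$, of the probability that $\tau_k$ precedes the entrance into $K$. By Harnack's inequality, the infimum is at least $cm_k$.

By (R) and repeated trials, the expected time spent in $\{2^j\le|\eta|\le2^{j+1}\}$ before entering $K$ is at most $C2^j$ from any point of this shell. Decompose the path into excursions from $\{|\eta|=2r\}$ to $K$ and back. The expected number of excursions up to time $\tau_k$ is at most $C/m_k$. Therefore

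$$E\tau_k\le\frac C{m_k}\sum_{j\le k}a_j,\qquad a_j=2^jm_j.$$

By (D), $2^{-j/4}a_j\to\infty$. So infinitely many $k$ are record indices of this sequence. For these, $\sum_{j\le k}a_j\le Ca_k$, and hence $E\tau_k\le C2^k$. By Markov's inequality, $\limsup|H(t)|/t>0$ with probability at least $1/2$. Thus (1.2) fails, which rules out positive recurrence. □

PROOF OF THEOREM 5.1. First let $n=5$, and consider

$$B=\begin{pmatrix}0&1&1&1&\varepsilon\\-2&0&5&2&-1\\1&-1&0&-1&-1\\1&3&1&0&-3\\-\delta&1&1&2&0\end{pmatrix}.$$

We choose a small $\delta>0$ first and a small $\varepsilon>0$ later.

*Step 1: rest points.* Comparing rows shows that a rest point using 1 and 5 also uses 4, and one using 3 and 4 also uses 5. Likewise, one using 3 and 5 also uses 1, and one using 2 and 5 also uses 3. The edges $12$, $23$ and $45$ contain no mixed rest point. The boundary rest points are thus as follows.

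| Support | Rest point, up to a factor | $\lambda$ |
|---|---|---|
| 1 | | $(0,-2,1,1,-\delta)$ |
| 2 | | $(1,0,-1,3,1)$ |
| 3 | | $(1,5,0,1,1)$ |
| 4 | | $(1,2,-1,0,2)$ |
| 5 | | $(\varepsilon,-1,-1,-3,0)$ |
| 13 | $(1,0,1,0,0)$ | $(0,2,0,1,-\delta)/2$ |
| 14 | $(1,0,0,1,0)$ | $(0,-1,-1,0,1-\delta)/2$ |
| 24 | $(0,2,0,3,0)$ | $(-1,0,-11,0,2)/5$ |
| 123 | $(9,2,5,0,0)$ | $(0,0,0,13,-9\delta)/16$ |
| 124 | $(1,1,0,3,0)$ | $(0,0,-7,0,3-\delta)/5$ |
| 145 | $(3,0,0,0,1)$ | $(0,-7,2,0,0)/4$ |
| 1345 | $(3,0,2,0,1)$ | $(0,1,0,0,0)/6$ |

The last two lines give the limits as $\delta,\varepsilon\to0$. In both, the actual rest point has $x_4=\delta x_1+\varepsilon x_5>0$.

Every boundary rest point is invaded. Hence neither $B$ nor any nearby matrix has a boundary Nash equilibrium. A segment of interior equilibria would extend to the boundary, so these games have a unique equilibrium.

*Step 2: fluid paths.* A phase $S$ can be followed by a phase $T$ only if all members of $T\setminus S$ invade $S$ and no member of $S\setminus T$ invades $T$. These arrows form the invasion graph of Hofbauer and Schreiber (2022). The only arrows into 2, 3 or 4 are $3\to2$ and $3\to4$. The arrows among the other supports are

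$$5\to1;\qquad1\to13,14;\qquad13\to123,124,14,24;\qquad123\to124,14,24;$$
$$124\to14,24,145;\qquad24\to5;\qquad14\to145;\qquad145\to1345.$$

Every cycle involves all five strategies, so the graph of each proper subgame is acyclic.

By induction on size, every fluid path of a proper subgame has finitely many phases. Indeed, away from the origin it is locally a path of a smaller subgame, so its phases there are locally finite and follow the arrows. It cannot leave the origin and return, because there would then be an arrow from the last phase of the excursion to the first. Consequently, in the whole game the phases are locally finite away from $0$.

It follows that the subgames $123$ and $1345$ are attracting, even with respect to all fluid paths. Thus $E=\{\eta_1=\eta_3=\eta_4=\eta_5=0\}$ is a funnel of the whole game. The subgame $1234$ does not depend on $\delta$ or $\varepsilon$. It has the funnel $\{\eta_1=\eta_2=\eta_3=0\}$ and two traps $Q_{14}$ and $Q_{24}$, belonging to the edges $14$ and $24$.

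For $\kappa\in(0,1)$, call the ray through $(0,0,0,-\kappa,-1)$ the *gate*. Write $d_i=-\eta_i$. Consider a path that passes from phase 24 to phase 5. Let $s$ be the duration of phase 5, and let $d$ be the depth of strategy 3 at its start. At its end,

$$(d_2,d_3,d_4)=(s,\,s+d,\,3s).$$

Suppose $s\ge8d$. Then phase 1 follows and lasts $s+d$, and phase 13 follows and lasts $3s+2d$. Phase 123 then begins with

$$d_4=s/2-2d\ge s/4,\qquad\delta s\le d_5\le3\delta s.$$

For $\delta\le1/12$ the path therefore passes through the gate, at norm at least $\delta s$. We deduce three properties. The time bounds in them may depend on $\varepsilon$.

(P1) Every fluid path with $|\eta(0)|=1$ reaches $\{|\eta|\le1/3\}$ or the gate within a bounded time.

Each phase lasts $O(|\eta|)$. Each cycle of the graph passes from 13 or 123 to 24 or 124, and this happens on the ray $G=\{\eta_1=\dots=\eta_4=0\}$. So a path reaches $0$ or $G$ after boundedly many phases.

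Suppose it leaves $G$ at norm $L$ and returns to $G$ without reaching $0$. The phases 124 and 24 last at most $5L/2$ in total, so $d\le11L/2$. If $s\ge8d$, the path passes the gate. Otherwise the phases 1, 13 and 123 last at most $CL$ in total, with an absolute constant $C$. The path then returns at norm at most $C\delta L$. Fix $\delta$ so that $C\delta\le1/2$; this proves (P1).

In the next two properties the path starts with $d_5\in[1/4,2]$ and all other depths at most 1.

(P2) From phase 14, the path reaches $E$ within a bounded time, at norm at least $1/4$.

Indeed, it runs through 14 and 145, and $d_2$ increases in both phases.

(P3) For small $\varepsilon$, from phase 24 the path reaches the gate within a bounded time, at norm at least $\delta/(8\varepsilon)$.

Indeed, at the end of phase 24 we have $d_1\ge1/8$ and $d\le12$. So $s=d_1/\varepsilon\ge8d$ for small $\varepsilon$. In (P2) and (P3) the norm stays bounded away from zero on the way.

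*Step 3: scattering.* Fix small tolerances for the funnel and the two traps of $1234$. Say that $H$ is *near the gate* if its direction is so close to the gate that $H^{1234}$ is within the tolerance of that funnel and has norm between $\kappa|H|/2$ and $2\kappa|H|$.

Start near the gate at a large norm $D$, and let $S$ be 14 or 24. Apply Lemma 2.4(b), then (F1), then Lemma 2.4(a) to the process of the subgame $1234$. With probability at least $2c_*$, by time $C\kappa D$ it reaches a point within the tolerance of $Q_S$ and with norm in $[\kappa D,C\kappa D]$. The constants $c_*>0$ and $C$ depend only on that subgame and the noise. In particular, they do not depend on $\kappa$ or $\varepsilon$.

Now fix $\kappa$ small. Then w.o.p. the depth of strategy 5 stays in $[D/2,3D/2]$ during this time. By (F2), $H^{1234}$ reaches such a point with probability at least $2c_*-o(1)$. At that moment $H/D$ lies in a compact set from which every fluid path enters phase $S$ within time $O(\kappa)$, with depths as in (P2) and (P3).

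Lemma 2.2 therefore yields two conclusions for large $D$.

(i) With probability at least $c_*$, $H$ comes near the funnel $E$ within time $CD$. By Lemma 2.4(b), it then enters a fixed ball within a further time $CD$ with probability at least $1/2$.

(ii) With probability at least $c_*$, $H$ returns near the gate at norm at least $\delta D/(16\varepsilon)$, and its norm stays above $cD$ on the way.

Choose $\varepsilon$ so small that $\delta/(16\varepsilon)\ge c_*^{-2}$. We have used only properties of all fluid paths of $B$ and its subgames. Hence (i), (ii) and the approximation in Lemma 2.2 remain valid throughout a neighborhood of $B$.

By (P1) and Lemma 2.2, from norm $D$ the process w.o.p. halves its norm or comes near the gate within time $CD$. Iterating this and using (i) gives (R) for large $r$.

From $\{|\eta|=2r\}$ the process reaches a point near the gate, at a fixed large norm, before entering $K$ with probability bounded below. By (ii), it then multiplies its norm by at least $c_*^{-2k}$ before entering $K$ with probability at least $c_*^k$. This gives (D). Lemma 5.2 completes the proof for $n=5$.

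*Step 4: more strategies.* Add a strategy 0 with $b_{0j}=b_{j0}=\beta$ for all old $j$. Here $\beta$ exceeds the absolute values of all old entries and does not depend on $\varepsilon$. An equilibrium of the new game must use strategy 0 and some old strategy, and its normalized old part is an equilibrium of the old game. So the equilibrium is again unique and interior.

Along a fluid path put $g=\eta_0-\max_{j\ge1}\eta_j$. Write $x=(x_0,(1-x_0)\tilde x)$ and $\gamma=\tilde x^TB\tilde x\in(-\beta,\beta)$. The old coordinates, normalized to have maximum zero, form an old fluid path run at speed $1-x_0$. Moreover,

$$g'=-\beta\quad\text{when }g>0,\qquad g'=\beta-\gamma\ge c\quad\text{when }g<0.$$

So $g$ reaches zero within time $C|\eta(0)|$ and stays there. From then on, $g'=0$ gives

$$1-x_0=\beta/(2\beta-\gamma)\in(1/3,1).$$

The same holds in every subgame containing 0.

Hence, when 0 is adjoined to every support, the funnels, the traps and (P1)–(P3) persist, with different time bounds. The enlarged subgame $01234$ still does not depend on $\varepsilon$, so Step 3 applies unchanged. Adding $n-5$ strategies one after another proves the theorem. □

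**6. Related results.** In the deterministic replicator dynamics, the time averages of an orbit that stays away from the boundary converge to the set of interior equilibria [Hofbauer and Sigmund (1998)]. They can diverge along an attracting heteroclinic cycle, as analyzed by Gaunersdorfer and Hofbauer (1995). The return maps in Section 4 are of the kind used in that theory. The divergence in Example 3.3 and Theorem 5.1 has a different cause. The process returns to every interior neighborhood, but infinitely often a single excursion toward the boundary takes time, and reaches a depth, comparable to the whole past.

Theorem 3.1(a) applies to every game whose modified matrix is of rock–scissors–paper type, including the critical case $\rho=1$, with arbitrary noise. Whenever such a process is recurrent, its time averages converge to the equilibrium. All our results also hold for the Stratonovich version of (1.1), with $A$ in place of $\tilde A$.

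Theorem 2.1 covers every $n$, but we have not described the exceptional null sets completely. For $n=3$, Theorem 3.1 leaves undecided some degenerate games in which $\mathcal N$ meets the boundary and a pure equilibrium lies outside $\mathcal N$. For $n=4$, we only show that the exceptions violate one of (G1)–(G3), and we do not decide whether null recurrence itself is confined to a null set of games.
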